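\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{PROP}{Proposition}
\newtheorem{LEMME}{Lemma}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}[1]{\textbf{(#1)}}

\title{Exact Rates for the Weak Error on the Densities of the Euler Scheme with Continuous Diffusion Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case error between the densities of a uniformly elliptic diffusion and of its Euler scheme, pointwise and in total variation, for every modulus of continuity of the diffusion matrix. In the $\gamma$-H\"older setting of Konakov and Menozzi the exact rates are $h^{\gamma/2}\ln(1/h)$ and $h^{\gamma/2}\sqrt{\ln(1/h)}$. In particular the pointwise rate $h^{\gamma/2}$ is false in that setting. It is true, in every dimension and with a bounded measurable drift, for time-homogeneous coefficients. For a time-homogeneous matrix with an arbitrary modulus $\omega$, the exact rate in total variation is $\omega(\sqrt h)$. The exact pointwise rate is then $\omega(\sqrt h)$ in dimension one and $\int_0^{\sqrt h}\omega(r)\,dr/r$ in higher dimensions.
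\end{abstract}

\section{Introduction}

\subsection{Setting.}
Fix $T>0$ and $x\in\R^d$, and let $W$ be a $d$-dimensional Brownian motion. We are interested in the equation
\begin{equation}\label{SDE}
X_t=x+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T],
\end{equation}
where $b$ is bounded and measurable and $a:=\sigma\sigma^*$ is bounded, uniformly elliptic and uniformly continuous. It has a unique weak solution \cite[Theorem 7.2.1]{SV}. For an integer $N\ge1$ put $h=T/N$, $t_k=kh$, and $\phi(s)=t_k$ for $s\in[t_k,t_{k+1})$. The Euler scheme is
\begin{equation}\label{EULER}
X^h_t=x+\int_0^tb(\phi(s),X^h_{\phi(s)})\,ds+\int_0^t\sigma(\phi(s),X^h_{\phi(s)})\,dW_s .
\end{equation}
We write $p(s,t,x,y)$ and $p^h(t_i,t_j,x,y)$ for the transition densities of the two processes. The centered Gaussian density with covariance $\Sigma$ is denoted by $g(\Sigma,\cdot)$, and $p_c(t,\cdot):=g(c^{-1}tI,\cdot)$.

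With smooth coefficients the weak error has order $h$, both for test functions \cite{TT} and for densities \cite{KM02}. Suppose instead that $b,\sigma$ are $\gamma$-H\"older in space and $\gamma/2$-H\"older in time. Mikulevi\v{c}ius and Platen \cite{MP} then obtained the rate $h^{\gamma/2}$ for test functions in $C_b^{2+\gamma}$. The main result of Konakov and Menozzi \cite[Theorem 1]{KM17} is that, for $t_j-t_i\ge h^{1/(2-\gamma)}$,
\begin{equation}\label{KM}
|p-p^h|(t_i,t_j,x,y)\le \frac{C\,h^{\gamma/2-C\psi(h)}}{(t_j-t_i)^{(1-\gamma)\gamma/2}}\,p_c(t_j-t_i,y-x),\qquad \psi(h)=\frac{\ln\ln\ln(1/h)}{\ln\ln(1/h)} .
\end{equation}
The loss $h^{-C\psi(h)}$ exceeds every power of $\ln(1/h)$. Frikha \cite{Fri} removed it, together with the time singularity, for scalar time-homogeneous (possibly skew) equations with bounded measurable drift, and suggested that a multidimensional extension should be possible.

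Much of the later work concerns rough drifts. For additive noise, Bencheikh and Jourdain \cite{BJ} proved the order $1/2$ in total variation for bounded drifts. Jourdain and Menozzi \cite{JM} and Fitoussi and Menozzi \cite{FM} gave pointwise bounds for $L^q$--$L^\rho$ and H\"older drifts. Holland \cite{Hol} obtained almost the order $(1+\alpha)/2$ for $\alpha$-H\"older drifts and test functions when $\sigma$ has two bounded derivatives. Dini moduli have been considered for the strong error, see \cite{BHY}.

Here we find the exact rate that should replace \eqref{KM}, and we solve the same problem for every modulus of continuity. Some restriction on the modulus must appear, since for continuous time-dependent $a$ the law of $X_t$ can be singular \cite{FK}. Gaussian bounds on $p$ are known under the Dini condition, see \cite{DKL}.

We proceed as follows. In \cite{KM17} the coefficients are mollified at one scale, which is then optimized. We leave both processes unchanged and mollify only inside the Gaussian proxy, at the scale given by the remaining time. The resulting kernels are smooth and centered in the forward variable, so that different scales are almost orthogonal. We then compare the two Duhamel formulas through the forward time regularity of the density, an idea taken from \cite{BJ,JM}. For time-homogeneous coefficients without any Dini condition, we treat one Euler step as a perturbation of one step of an analytic semigroup. The logarithmic lower bounds come from coefficients that equal the identity at all grid times.

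\subsection{Assumptions and Main Results.}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. We say that \A{A} holds if $b,\sigma$ are Borel and the following three conditions are met.
\begin{trivlist}
\item[\A{A1}] \textbf{(Bounded drift).} $|b|\le K$.
\item[\A{A2}] \textbf{(Uniform ellipticity).} $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda\ge1$.
\item[\A{C${}_\omega$}] \textbf{(Continuity).} $|a(s,x)-a(t,y)|\le\omega(|t-s|^{1/2}+|x-y|)$ for some modulus $\omega$.
\end{trivlist}
Every bounded uniformly continuous $a$ satisfies \A{C${}_\omega$} for some $\omega$. For $\nu\in\{1,2\}$ and $f\in\{a,b\}$ set
\[
\Omega_\nu(r):=\Big(\int_0^r\omega(u)^\nu\frac{du}u\Big)^{1/\nu},\qquad \Delta_f(h):=\sup_{s<T,\;z\in\R^d}|f(s,z)-f(\phi(s),z)| .
\]
Thus $\Delta_a(h)\le\omega(\sqrt h)$, and $\Delta_a=\Delta_b=0$ for time-homogeneous coefficients. By concavity $\omega$ is subadditive and, for $\lambda\ge1$,
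\begin{equation}\label{CONC}
\omega(\lambda r)\le\lambda\omega(r),\qquad \Omega_\nu(\lambda r)\le\lambda\Omega_\nu(r),\qquad \omega(r)\le2\Omega_\nu(r).
\end{equation}
We use these facts freely. Unless stated otherwise, $C$ is a constant that depends only on $d,K,\Lambda,\omega,T$ and on the parameters $c,m$ below.

\begin{THM}[Error on the densities]\label{THM1}
Assume \A{A} and let $c\in(0,\Lambda^{-1})$. Let $0\le i<j\le N$ and $x\in\R^d$.
\begin{trivlist}
\item[(i)] If $\Omega_1(1)<\infty$, then $p$ is continuous in $y$ and, for all $y\in\R^d$,
\begin{equation}\label{SUP}
|p-p^h|(t_i,t_j,x,y)\le C\Big\{\Omega_1(\sqrt h)+\Delta_a(h)\ln(j-i)+\Delta_b(h)\Big\}\,p_c(t_j-t_i,y-x).
\end{equation}
\item[(ii)] If $\Omega_2(1)<\infty$, then $p$ exists and, for every $m\in[1,\infty)$,
\begin{equation}\label{LM}
\Big(\int_{\R^d}\frac{|p-p^h|^m(t_i,t_j,x,y)}{p_c(t_j-t_i,y-x)^{m-1}}\,dy\Big)^{1/m}\le C\Big\{\Omega_2(\sqrt h)+\Delta_a(h)\sqrt{\ln(j-i)}+\Delta_b(h)\Big\}.
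\end{equation}
\end{trivlist}
\end{THM}

For $m=1$, \eqref{LM} is a bound in total variation. The next result needs no condition on the modulus.

\begin{THM}[Time-homogeneous coefficients]\label{THM2}
Assume \A{A}, with $a$ and $b$ independent of time. For all $x\in\R^d$ and $t\in\{t_1,\dots,t_N\}$,
\begin{equation}\label{TVH}
\int_{\R^d}|p-p^h|(0,t,x,y)\,dy\le C\omega(\sqrt h).
\end{equation}
If $d=1$, there is $h_0=h_0(K,\Lambda,\omega,T)>0$ such that, for $h\le h_0$ and almost every $y$,
\begin{equation}\label{SUPH}
|p-p^h|(0,t,x,y)\le C\omega(\sqrt h)\,t^{-1/2}e^{-|y-x|/\sqrt t}.
\end{equation}
\end{THM}

To state the converse, take $T=1$, $b=0$ and $\Lambda=2$. Let $\mathcal A(\omega)$ be the set of matrices $a$ satisfying \A{A2} and \A{C${}_\omega$}, and let $\mathcal A_0(\omega)$ be its time-homogeneous part. For the starting point $x=0$, let $\mathcal E_1(a,h)$ be the total variation norm of the difference of the laws of $X_1$ and $X_1^h$. Let $\mathcal E_\infty(a,h)$ be the $L^\infty$ norm of its density, with the value $+\infty$ if there is none. We write $U\approx V$ if $C^{-1}(1\wedge V)\le1\wedge U\le C(1\wedge V)$ for all $N\ge N_0$, where $C$ and $N_0$ depend only on $d$ and $\omega$.

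\begin{THM}[Exact rates]\label{THM3}
For every modulus $\omega$ and every $d\ge1$,
\begin{align}
\sup_{a\in\mathcal A(\omega)}\mathcal E_\infty(a,h)&\approx\Omega_1(\sqrt h)+\omega(\sqrt h)\ln N,\label{L1}\\
\sup_{a\in\mathcal A(\omega)}\mathcal E_1(a,h)&\approx\Omega_2(\sqrt h)+\omega(\sqrt h)\sqrt{\ln N},\label{L2}\\
\sup_{a\in\mathcal A_0(\omega)}\mathcal E_\infty(a,h)&\approx\begin{cases}\Omega_1(\sqrt h)&\text{if }d\ge2,\\ \omega(\sqrt h)&\text{if }d=1,\end{cases}\label{L3}\\
\sup_{a\in\mathcal A_0(\omega)}\mathcal E_1(a,h)&\approx\omega(\sqrt h).\label{L4}
\end{align}
\end{THM}

Divergent integrals are allowed here: the worst-case error then does not tend to zero. So neither integrability condition in Theorem \ref{THM1} can be weakened. In the setting of \eqref{KM} we obtain the following.

\begin{COR}[H\"older coefficients]\label{COR}
Let $\gamma\in(0,1]$. Assume \A{A} with $\omega(r)=\kappa r^\gamma$, and $\Delta_b(h)\le\kappa h^{\gamma/2}$. For all $0\le i<j\le N$ and $x,y\in\R^d$,
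\begin{equation}\label{HOLD}
|p-p^h|(t_i,t_j,x,y)\le Ch^{\gamma/2}\big(1+\ln(j-i)\big)\,p_c(t_j-t_i,y-x).
\end{equation}
The logarithm can be dropped if $\Delta_a(h)\ln N\le\kappa h^{\gamma/2}$, in particular if $a$ is time-homogeneous. It cannot be dropped in general: for $T=1$ and $b=0$ there is a fixed $a$ satisfying these assumptions such that
\begin{equation}\label{FIXED}
\limsup_{N\to\infty}\frac{|p-p^h|(0,1,0,0)}{h^{\gamma/2}\ln(1/h)}>0 .
\end{equation}
\end{COR}

\begin{REM}[About the convergence rate]
The assumptions of \cite[Theorem 1]{KM17} imply those of Corollary \ref{COR}, and they are satisfied by the example in \eqref{FIXED}. Hence $h^{\gamma/2}\ln(1/h)$ is the exact rate in that theorem. Moreover \eqref{HOLD} has no time singularity, holds from the first step, and requires no spatial regularity of $b$. For arbitrary bounded Borel test functions, \eqref{LM} and \eqref{L2} give the exact uniform rate $h^{\gamma/2}\sqrt{\ln(1/h)}$.
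\end{REM}

\begin{REM}[Scope]
Theorem \ref{THM3} concerns the worst case: its examples depend on $h$, and a particular equation may converge faster. The weight we obtain in \eqref{SUPH} is exponential rather than Gaussian.
\end{REM}

\subsection{On Some Related Applications.}

\subsubsection{Logarithmic moduli.}
Let $\omega(r)=|\ln r|^{-\beta}$ near $0$. The exact pointwise rate is $(\ln N)^{1-\beta}$ for $\beta>1$, except in the scalar time-homogeneous case. The exact rate in total variation is $(\ln N)^{1/2-\beta}$ for $\beta>1/2$. For time-homogeneous coefficients it becomes $(\ln N)^{-\beta}$, for all $\beta>0$.

\subsubsection{Discontinuous drifts.}
Let $a$ be Lipschitz in $(t,x)$, and let $b$ be bounded, measurable and uniformly Lipschitz in time. Then \eqref{SUP} gives the pointwise rate $h^{1/2}$ in every dimension. The global bound of \cite[Theorem 2]{KM17}, for piecewise smooth $b$ and smooth $\sigma$, is $h^{1/(2d)-C\psi(h)}$.

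\subsubsection{Averaging in time.}
Suppose that the scheme uses the averages of $a(\cdot,z)$ and $b(\cdot,z)$ over $[t_k,t_{k+1}]$ in place of their values at $t_k$. Then Theorem \ref{THM1} holds without the terms in $\Delta_a$ and $\Delta_b$, see Remark \ref{AVER}. So the logarithms are caused only by sampling $a$ at the grid times.

\medskip
Section \ref{S2} introduces the mollified proxy and the kernel estimates. Section \ref{S3} states four technical propositions and derives the main results from them. These propositions are proved in Section \ref{S4}.

\section{Mollification of the Coefficients and Kernel Estimates}\label{S2}

By translation we take $t_i=0$ and $x=0$. Replacing $\omega$ by a multiple, which is unnecessary if $b=0$, we may assume that
\begin{equation}\label{NORM}
Kr\le\omega(r)\qquad\text{for }0\le r\le\sqrt T .
\end{equation}
The left side of \eqref{LM} increases with $m$, so we fix $m\in[2,\infty]$. We put $\nu=1$ if $m=\infty$ and $\nu=2$ otherwise. We also set $c'=(c+\Lambda^{-1})/2$. A constant is called \emph{structural} if it depends only on $d,\Lambda,c,m$ and $K\sqrt T$. All constants in this section are structural.

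\subsection{The Mollified Proxy.}
Fix a probability density $\rho\in C_c^\infty((0,1)\times\{|w|<1\})$. For $0\le s<t\le T$ and $\tau=t-s$ define
\[
\bar a(s,t,z):=\iint a(s+\tau u,z+\sqrt\tau w)\rho(u,w)\,du\,dw,\qquad \tilde p(s,t,z,y):=g\big(\tau\bar a(s,t,z),y-z\big).
\]
This combines freezing at the backward point, as in \cite{FP}, with the classical idea of symbol smoothing \cite{Tay}. For a constant symmetric matrix $A$ and a vector $\beta$ with $|\beta|\le K$, let
\[
L_{A,\beta}:=\tfrac12A:D_z^2+\beta\cdot\nabla_z,\qquad \Psi_{A,\beta}:=(\partial_s+L_{A,\beta})\tilde p,\qquad H_{s,t}(z,y):=\Psi_{a(s,z),b(s,z)}(s,t,z,y).
\]
Here $A:M=\operatorname{Tr}(AM)$. Since $\int\tilde p\,dy=1$, the function $\Psi_{A,\beta}$ and its derivatives have integral zero in $y$.

\begin{LEMME}[Controls on the proxy]\label{PROXY}
Let $\partial$ be a partial derivative in $(s,t,z,y)$ of order $|\partial|\le5$, where time derivatives count twice. Then
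\begin{align}
|\partial\tilde p(s,t,z,y)|&\le C\tau^{-|\partial|/2}\,p_{c'}(\tau,y-z),\label{DP}\\
|\partial\Psi_{A,\beta}(s,t,z,y)|&\le C\big(\omega(\sqrt\tau)+|A-a(s,z)|\big)\tau^{-1-|\partial|/2}\,p_{c'}(\tau,y-z).\label{DPSI}
\end{align}
\end{LEMME}

\begin{proof}
The matrix $\bar a$ satisfies \A{A2}, and $|\bar a(s,t,z)-a(s,z)|\le2\omega(\sqrt\tau)$. It is the integral of $a(v,\xi)$ against $\tau^{-1-d/2}\rho((v-s)/\tau,(\xi-z)/\sqrt\tau)$. The derivatives of this kernel have integral zero, so we may subtract $a(s,z)$ after differentiating. For a derivative of any fixed positive order this gives
\begin{equation}\label{DA}
|\partial\bar a|\le C\big(1\wedge\omega(\sqrt\tau)\big)\tau^{-|\partial|/2}.
\end{equation}
Write $\tilde p=F(\tau,\bar a,y-z)$ with $F(\tau,M,w)=g(\tau M,w)$. Since $c'<\Lambda^{-1}$, for $M$ satisfying \A{A2} we have
\[
|\partial_\tau^iD_w^jD_M^lF|\le C\tau^{-i-j/2}p_{c'}(\tau,w).
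\]
The chain rule gives \eqref{DP}. As $\partial_\tau F=\frac12M:D_w^2F$, the function $\Psi_{A,\beta}$ equals $\frac12(A-\bar a):D_w^2F$ plus terms that each contain $\beta$ or a derivative of $\bar a$. Hence \eqref{DPSI} follows from \eqref{DA} and \eqref{NORM}.
\end{proof}

\subsection{Summation of Centered Kernels.}
Let $Y=c^{-1/2}W$ and let $\Gamma_s$ be the law of $Y_s$. Thus $\Gamma_0=\delta_0$, and $\Gamma_s$ has density $p_c(s,\cdot)$ for $s>0$. For a signed measure $\eta$ put
\[
\|\eta\|_s:=\|d\eta/d\Gamma_s\|_{L^m(\Gamma_s)},
\]
with the value $+\infty$ if $\eta\not\ll\Gamma_s$. This norm dominates the total variation norm. We identify absolutely continuous measures with their densities.

A kernel $G(z,y)$ is \emph{centered} if $\int G(z,y)\,dy=0$ for all $z$. We write $\eta G(y)=\int\eta(dz)G(z,y)$ and
\[
[G]_\tau:=\sup_{z,y}\frac{|G(z,y)|+\sqrt\tau\,|\nabla_yG(z,y)|}{p_{c'}(\tau,y-z)} .
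\]
If $t/2\le t'\le t$, then $\|\eta\|_t\le C\|\eta\|_{t'}$ and $[G]_t\le C[G]_{t'}$. Conditional Jensen's inequality and \eqref{DPSI} give, respectively,
\begin{equation}\label{BASIC}
\|\eta G\|_t\le C[G]_{t-s}\|\eta\|_s,\qquad (t-s)[H_{s,t}]_{t-s}\le C\omega(\sqrt{t-s}).
\end{equation}

\begin{LEMME}[Summation over scales]\label{SUM}
For centered kernels $G_s$, $G_k$ and signed measures $\eta_s$, $\eta_k$, measurable in $s$,
\begin{align}
\Big\|\int_0^t\eta_sG_s\,ds\Big\|_t^\nu&\le C\int_0^t\big((t-s)[G_s]_{t-s}\|\eta_s\|_s\big)^\nu\frac{ds}{t-s},\label{SUMC}\\
\Big\|\sum_{k=0}^{n-1}\eta_kG_k\Big\|_{t_n}^\nu&\le C\sum_{k=0}^{n-1}\big((n-k)[G_k]_{t_n-t_k}\|\eta_k\|_{t_k}\big)^\nu\frac1{n-k}.\label{SUMD}
\end{align}
When the right side of \eqref{SUMC} is finite, the integral on the left exists as the limit in $\|\cdot\|_t$ of $\int_0^r$ as $r\uparrow t$.
\end{LEMME}

\begin{proof}
For $m=\infty$ use \eqref{BASIC} and the triangle inequality. Let $m<\infty$, with conjugate exponent $m'\in(1,2]$. Take $f\in C_c^\infty$ with $\|f\|_{L^{m'}(\Gamma_t)}\le1$, and set
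\[
u(r,z)=\E f(z+Y_{t-r}),\qquad U(r)=\|\nabla u(r,Y_r)\|_{L^{m'}(\mathbb P)} .
\]
Minkowski's inequality (here $m'\le2$), followed by the Burkholder--Davis--Gundy and Doob inequalities for the martingale $u(r,Y_r)$, gives
\[
\int_0^tU(r)^2dr\le\Big\|\Big(\int_0^t|\nabla u(r,Y_r)|^2dr\Big)^{1/2}\Big\|_{L^{m'}(\mathbb P)}^2\le C .
\]
Let $G$ be centered, $\tau=t-s$ and $\kappa_z(y)=G(z,y)/p_c(\tau,y-z)$. Since $c<c'$, we have $|\nabla\kappa_z|\le C\tau^{-1/2}[G]_\tau$. Conditionally on $Y_s=z$, the variable $\kappa_z(Y_t)$ has mean zero. It is therefore a stochastic integral over $[s,t]$ whose integrand is bounded by $C\tau^{-1/2}[G]_\tau$. By It\^o's isometry,
\[
\Big|\int G(z,y)f(y)\,dy\Big|=\big|\E[\kappa_z(Y_t)f(Y_t)\mid Y_s=z]\big|\le\frac{C[G]_\tau}{\sqrt\tau}\int_s^t\E\big[|\nabla u(r,Y_r)|\mid Y_s=z\big]dr .
\]
Integrating against $|\eta|$ and applying H\"older's inequality, we get
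\[
\Big|\int f\,\eta G\,dy\Big|\le C[G]_\tau\|\eta\|_s\,\Phi(\tau),\qquad \Phi(\tau):=\tau^{-1/2}\int_{t-\tau}^tU(r)\,dr .
\]
Hardy's inequality gives $\int_0^t\Phi(\tau)^2d\tau/\tau\le4\int_0^tU^2$. For $t=t_n$, its discrete form gives $\sum_{l=1}^n\Phi(lh)^2/l\le4\int_0^tU^2$. Both bounds now follow from the Cauchy--Schwarz inequality and duality. The bound on subintervals $[r,r']$ gives the convergence as $r\uparrow t$.
\end{proof}

\section{Error Analysis and Derivation of the Main Results}\label{S3}

\subsection{Parametrix Representation of the Densities.}
Let $\mu_t$ and $\mu_t^h$ be the laws of $X_t$ and $X_t^h$.

\begin{PROP}[Controls for the diffusion]\label{PDIFF}
Assume \A{A} and $\Omega_\nu(1)<\infty$. For $t\in(0,T]$ we have $\|\mu_t\|_t\le C$ and
\begin{equation}\label{DUH}
\mu_t=\tilde p(0,t,0,\cdot)+\int_0^t\mu_sH_{s,t}\,ds .
\end{equation}
If $\nu=1$, the continuous functions $y\mapsto\E\tilde p(r,t,X_r,y)$ converge uniformly to $p(0,t,0,\cdot)$ as $r\uparrow t$. Finally, for $h\le t'\le t\le t'+h$,
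\begin{equation}\label{TIME}
\|\mu_t-\mu_{t'}\|_t\le C\big(\Omega_\nu(\sqrt h)+h/t\big).
\end{equation}
\end{PROP}

For the scheme, fix $t=t_n$. Put $\tau_k=t-t_k$ and
\[
Z_s^{k,z}=z+b(t_k,z)(s-t_k)+\sigma(t_k,z)(W_s-W_{t_k}).
\]
For $k\le n-2$ define the centered kernels
\[
H_k^h(z,y):=\E\tilde p(t_{k+1},t,Z^{k,z}_{t_{k+1}},y)-\tilde p(t_k,t,z,y),\qquad D_k:=H_k^h-\int_{t_k}^{t_{k+1}}H_{s,t}\,ds .
\]
Define $H^h_{n-1}$ by the first formula, with the expectation replaced by the density of $Z_t^{n-1,z}$ at $y$. By telescoping,
\begin{equation}\label{DUHH}
\mu_t^h=\tilde p(0,t,0,\cdot)+\sum_{k=0}^{n-1}\mu^h_{t_k}H_k^h .
\end{equation}

\begin{PROP}[Controls for the discrete kernels]\label{PDISC}
Under \A{A}, with a structural constant $C$,
\begin{align}
(n-k)[H_k^h]_{\tau_k}&\le C\omega(\sqrt{\tau_k}),&&k\le n-1,\label{HH}\\
(n-k)[D_k]_{\tau_k}&\le C\Big(\frac{\omega(\sqrt h)}{\sqrt{n-k}}+\Delta_a(h)+\sqrt{\tau_k}\,\Delta_b(h)\Big),&&k\le n-2.\label{DK}
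\end{align}
\end{PROP}

\subsection{Proof of Theorem \ref{THM1}.}
Let $e_k=\mu^h_{t_k}-\mu_{t_k}$, so that $e_0=0$. Subtracting \eqref{DUH} from \eqref{DUHH} gives $e_n=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\sum_{k=1}^{n-1}e_kH_k^h,& T_2&=\sum_{k=0}^{n-2}\mu_{t_k}D_k,\\
T_3&=\int_0^{t_{n-1}}(\mu_{\phi(s)}-\mu_s)H_{s,t}\,ds,& T_4&=\mu_{t_{n-1}}H^h_{n-1}-\int_{t_{n-1}}^t\mu_sH_{s,t}\,ds .
\end{align*}
Set $\mathcal R_n=\Omega_\nu(\sqrt h)+\Delta_a(h)(\ln n)^{1/\nu}+\Delta_b(h)$. By \eqref{SUMD}, \eqref{DK} and $\sum_{l=2}^nl^{-1}\le\ln n$, we have $\|T_2\|_t\le C\mathcal R_n$. By \eqref{BASIC}, \eqref{HH} and \eqref{SUMC}, we have $\|T_4\|_t\le C\Omega_\nu(\sqrt h)$.

The term $T_3$ is present only if $n\ge2$. By \eqref{BASIC}, the range $s<h$ contributes at most $Ch\omega(\sqrt t)/t\le C\omega(\sqrt h)$. By \eqref{SUMC} and \eqref{TIME}, the $\nu$-th power of the remaining contribution is at most
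\[
C\,\Omega_\nu(\sqrt h)^\nu\,\Omega_\nu(\sqrt T)^\nu+C\int_h^{t-h}\Big(\frac hs\,\omega(\sqrt{t-s})\Big)^\nu\frac{ds}{t-s}.
\]
In the last integral $\omega(\sqrt{t-s})\le\omega(\sqrt h)\sqrt{(t-s)/h}$. Moreover
\[
h\int_h^t\frac{ds}{s^2}\le1,\qquad \int_h^t\frac{\sqrt h\,ds}{s\sqrt{t-s}}\le\int_0^t\frac{ds}{\sqrt{s(t-s)}}=\pi .
\]
Hence $\|T_3\|_t\le C\Omega_\nu(\sqrt h)$ for both values of $\nu$. Bounding $T_1$ by \eqref{SUMD} and \eqref{HH}, we arrive at
\[
\|e_n\|_{t_n}^\nu\le C\mathcal R_n^\nu+C\sum_{l=1}^{n-1}\frac{\omega(\sqrt{lh})^\nu}l\,\|e_{n-l}\|^\nu_{t_{n-l}} .
\]
The function $\tau\mapsto\omega(\sqrt\tau)^\nu/\tau$ is nonincreasing and integrable. So there is $\lambda$, independent of $h$, such that
\[
C\sum_{l=1}^Ne^{-\lambda lh}\frac{\omega(\sqrt{lh})^\nu}l\le C\int_0^Te^{-\lambda\tau}\omega(\sqrt\tau)^\nu\frac{d\tau}\tau\le\frac12 .
\]
Since $\mathcal R_n$ is nondecreasing, induction gives $\|e_n\|_{t_n}^\nu\le2Ce^{\lambda t_n}\mathcal R_n^\nu$. For $m<\infty$ this is \eqref{LM}. For $m=\infty$ it is \eqref{SUP}, both densities being continuous. The upper bounds of Corollary \ref{COR} are special cases. \hfill$\square$

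\subsection{Proof of Theorem \ref{THM2}.}\label{SHOM}
Let $t=t_n$ and $\varepsilon=\omega(\sqrt h)$. Replace $X_s$ by $t^{-1/2}X_{ts}$, and likewise for the scheme. Keeping the same letters for the rescaled objects, we have $t=1$, $h=1/n$ and, by \eqref{CONC} and \eqref{NORM},
\begin{equation}\label{RESC}
|a(z)-a(y)|\le\varepsilon\big(1+|z-y|/\sqrt h\big),\qquad K\sqrt h\le\varepsilon,\qquad K\le C .
\end{equation}
The new matrix also has the fixed modulus $\omega(\sqrt T\,\cdot)$. Therefore the constants below do not depend on $x$, $t$ or $n$.

Let $q=1$ if $d=1$ and $q=2d$ otherwise. Put $w(z)=\exp(-\sqrt{1+|z|^2})$. For $j\in\{0,1,2\}$, let $E_j$ be the complex Sobolev space with norm $|f|_j=\sum_{i\le j}\|wD^if\|_{L^q}$. The map $f\mapsto wf$ is an isomorphism from $E_j$ onto $W^{j,q}$. The Sobolev, interpolation, Young and H\"older inequalities give, for $r\le1$,
\begin{equation}\label{SOB}
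\begin{gathered}
\|wf\|_\infty\le C|f|_1,\qquad |f|_1^2\le C|f|_0|f|_2,\\
|p_c(r,\cdot)*f|_0\le C|f|_0,\qquad |p_c(r,\cdot)*f(0)|\le Cr^{-1/2}|f|_0 .
\end{gathered}
\end{equation}
The symbol $\|\cdot\|$ denotes the norm of an operator or a linear form on $E_0$. Let $L=\frac12a:D^2+b\cdot\nabla$.

\begin{PROP}[Resolvent of one exact step]\label{PRES}
The operator $L$ with domain $E_2$ generates an analytic semigroup $(P_s)$ on $E_0$. For $s\le1$ and $j\le2$ we have $|P_sf|_j\le Cs^{-j/2}|f|_0$ and $|P_sf|_2\le C|f|_2$. For $f\in C_c^\infty$ we have $P_1f(0)=\E f(X_1)$.

Put $P=P_h$. There is $\lambda_0\ge1$ such that $R=(\zeta-P)^{-1}$ exists for $|\zeta|\ge e^{\lambda_0h}$ and, with $\theta=|\zeta-1|$ and $0\le r\le h$,
\begin{equation}\label{RES}
\|R\|\le\frac C\theta,\qquad |PRf|_1\le\frac{C|f|_0}{\sqrt{h\theta}},\qquad |PRf|_2\le\frac{C|f|_0}h,\qquad \|R(I-P_r)\|\le C .
\end{equation}
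\end{PROP}

In particular $|\E f(X_1)|\le C|f|_0$, so $X_1$ has a density. Let $Q_s$ be the operator with kernel $Q_s(z,y)=g(sa(z),y-z-sb(z))$. Put $Q=Q_h$ and $B=Q-P$.

\begin{PROP}[One Euler step]\label{PSTEP}
We have $|BP^{n-1}f(0)|\le C\varepsilon|f|_0$. Moreover, with $J_rf=b\cdot\nabla P_{h-r}f$,
\begin{equation}\label{SPLIT}
B=B'+\int_0^h(I-P_r)J_r\,dr,\qquad |B'f|_0\le C\varepsilon\min\big(|f|_0,\,h|f|_2\big).
\end{equation}
\end{PROP}

The first bound in \eqref{RES} is a form of Ritt's resolvent condition. Passing from such bounds to powers by a contour integral is classical, see \cite{Lyu,NZ}.

Observe that $R=\zeta^{-1}(I+PR)$ and $|\zeta|^{-1}\le1\wedge\sqrt{2/\theta}$. The two propositions therefore give
\begin{equation}\label{BR}
\|B'R\|\le C\varepsilon,\qquad \int_0^h\|J_rR\|\,dr\le CK\sqrt{h/\theta}\le C\varepsilon\theta^{-1/2}.
\end{equation}
If $|\zeta|\ge e^{\lambda_1h}$ with $\lambda_1\ge\lambda_0$, then $\theta\ge\lambda_1h$ and $\|BR\|\le C\varepsilon+CK\lambda_1^{-1/2}$. Choose $\lambda_1$ and $\varepsilon_0$ so that this is at most $1/2$ for $\varepsilon\le\varepsilon_0$. We may assume $\varepsilon\le\varepsilon_0$: otherwise \eqref{TVH} is trivial, and for \eqref{SUPH} this condition defines $h_0$. For all $|\zeta|\ge e^{\lambda_1h}$ the resolvent $R_Q=(\zeta-Q)^{-1}$ then exists, and
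\[
R_Q=R(I-BR)^{-1},\qquad R_Q-R=RBR\,(I-BR)^{-1}.
\]

Now let $|\zeta|=e^{\lambda_1h}$, so that $\theta\le C$, and put $\ell f=Qf(0)$. By \eqref{SOB}, $|\ell f|\le C\min(h^{-1/2}|f|_0,|f|_1)$. Hence $\|\ell R\|\le C(h\theta)^{-1/2}$. From \eqref{SPLIT}, \eqref{BR} and \eqref{RES} we obtain
\begin{align*}
\|RBR\|&\le C\varepsilon\|R\|+C\varepsilon\theta^{-1/2}\le C\varepsilon\theta^{-1},\\
\|\ell RBR\|&\le C\varepsilon\|\ell R\|+C\varepsilon\|\ell\|\theta^{-1/2}\le C\varepsilon(h\theta)^{-1/2}.
\end{align*}
Since $R_Q^2-R^2=(R_Q-R)R_Q+R(R_Q-R)$, it follows that $\|\ell(R_Q^2-R^2)\|\le C\varepsilon h^{-1/2}\theta^{-3/2}$. On the circle we have $|\zeta^n|=e^{\lambda_1}$ and $\theta\ge C^{-1}(h+|\arg\zeta|)$. Cauchy's formula gives
\[
\|\ell(Q^{n-1}-P^{n-1})\|=\Big\|\frac1{2\pi in}\oint\zeta^n\,\ell(R_Q^2-R^2)\,d\zeta\Big\|\le C\varepsilon\sqrt h\int_0^\pi\frac{du}{(h+u)^{3/2}}\le C\varepsilon .
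\]
Finally $(Q^n-P^n)f(0)=\ell(Q^{n-1}-P^{n-1})f+BP^{n-1}f(0)$. Thus
\[
|\E f(X_1^h)-\E f(X_1)|\le C\varepsilon\|wf\|_{L^q},\qquad f\in C_c^\infty .
\]
As $\|wf\|_{L^q}\le C\|f\|_\infty$, this proves \eqref{TVH}. For $d=q=1$ it gives $|p-p^h|(0,1,0,\cdot)\le C\varepsilon w$ almost everywhere, which is \eqref{SUPH} after scaling back. \hfill$\square$

\subsection{Proof of Theorem \ref{THM3} and of \eqref{FIXED}.}
The upper bounds follow from Theorems \ref{THM1} and \ref{THM2}. For the lower bounds we have $T=1$, $b=0$, $\Lambda=2$, and we take $c=1/4$ and $m\in\{4,\infty\}$. A scalar example $a(s,z_1)$ extends to any dimension as $\operatorname{diag}(a,1,\dots,1)$.

\begin{LEMME}[Small perturbations of Brownian motion]\label{SMALL}
There are $S_0,C>0$, depending only on $d$, with the following property. Suppose that $a(0,0)=a(1,0)=I$ and that $a$ has a modulus $\varpi$ with $S:=(\int_0^1\varpi(r)^\nu dr/r)^{1/\nu}\le S_0$. Then
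\begin{equation}\label{CLOSE}
\|\mu_t-g(tI,\cdot)\|_t\le CS,\qquad \|\mu^h_{t_k}\|_{t_k}\le C .
\end{equation}
If $\nu=1$, then also $p(0,s,0,z)\ge C^{-1}$ for $s\in[\frac12,1]$ and $|z|\le4$, and
\begin{equation}\label{ITO}
p(0,1,0,0)-g(I,0)=\frac12\int_0^1\!\!\int p(0,s,0,z)\,(a(s,z)-I):D_z^2g((1-s)I,z)\,dz\,ds .
\end{equation}
\end{LEMME}

\begin{proof}
Let $M=\sup_t\|\mu_t\|_t$, which is finite by Proposition \ref{PDIFF}. By \eqref{DUH} and \eqref{SUMC}, $\|\mu_t-\tilde p(0,t,0,\cdot)\|_t\le CSM$ with $C$ structural. So $M\le C$ if $S_0$ is small. Since $|\bar a(0,t,0)-I|\le2\varpi(1)\le4S$, the first bound follows. It implies the lower bound on $p$ after decreasing $S_0$. The second bound follows in the same way from \eqref{DUHH}, \eqref{SUMD} and \eqref{HH}.

For \eqref{ITO}, apply It\^o's formula to $g((1-r)I,X_r)$ and let $r\uparrow1$. The expectation tends to $p(0,1,0,0)$ by Proposition \ref{PDIFF}, because $a(1,0)=I$ implies
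\[
|\tilde p(r,1,z,0)-g((1-r)I,z)|\le C\varpi(\sqrt{1-r})\,p_c(1-r,z).\qedhere
\]
\end{proof}

\emph{A reduction.} For \eqref{L1}, \eqref{L2} and the case $d\ge2$ of \eqref{L3}, it suffices to treat moduli with $\Omega_\nu(1)\le2$, provided the constants depend only on $d$. Indeed, if $\Omega_\nu(1)<\infty$ we divide $\omega$ by a constant. If $\Omega_\nu(1)=\infty$ and $N\ge3$, we replace $\omega$ by
\[
\tilde\omega(r)=\min\big(\omega(r),\lambda r,1/\ln N\big),
\]
with $\lambda$ chosen so that $\tilde\Omega_\nu(\sqrt h)=1$. Then $\tilde\Omega_\nu(1)\le2$, and the lower bound for $\tilde\omega$ is a positive constant.

We make this reduction in the next three paragraphs. There $C$, and the small amplitude $\delta>0$, depend only on $d$.

\subsubsection{Time-dependent coefficients: the pointwise error.}\label{LOWSUP}
Let $d=1$. Define
\[
\omega_h(r)=\omega(r\wedge\sqrt h),\qquad w_k=\omega_h(2^{-k}),\qquad S_\nu=\Big(\int_0^1\omega_h(r)^\nu\frac{dr}r\Big)^{1/\nu}\le2 .
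\]
Then $S_\nu^\nu=\Omega_\nu(\sqrt h)^\nu+\frac12\omega(\sqrt h)^\nu\ln N$, so $S_\nu$ is the rate to be reached. By \eqref{CONC}, $S_\nu^\nu$ is comparable to $\sum_{k\ge k_0}w_k^\nu$ for each fixed $k_0\ge1$.

Consider
\begin{equation}\label{EX}
a(s,z)=1+\delta\alpha(s)V(s,z),\qquad \alpha(s)=\omega\big(\operatorname{dist}(s,h\Z)^{1/2}\big),\qquad a(1,\cdot)=1,
\end{equation}
where $V$ is smooth for $s<1$ and $|V|+\sqrt{1-s}\,|\partial_zV|+(1-s)|\partial_sV|\le C$. Since $a=1$ at the grid times, $p^h(0,1,0,\cdot)=g(1,\cdot)$.

The coefficient \eqref{EX} has modulus $C\delta\omega_h$. To see this, let $s'\le s<1$ and $r=\sqrt{s-s'}+|z-z'|$. Then $|\alpha(s)-\alpha(s')|\le\omega_h(r)$ and
\[
\alpha(s)|V(s,z)-V(s',z')|\le C\omega_h(\sqrt{1-s})\Big(1\wedge\frac r{\sqrt{1-s}}\Big)\le C\omega_h(r).
\]
Thus, for small $\delta$, we have $a\in\mathcal A(\omega)$ and Lemma \ref{SMALL} applies with $S\le C\delta S_\nu$.

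On at least half of any interval $J\subset[0,1]$ we have $\operatorname{dist}(s,h\Z)\ge(|J|\wedge h)/8$. Consequently
\begin{equation}\label{AVG}
\int_J\alpha(s)\,ds\ge C^{-1}|J|\,\omega_h(|J|^{1/2}).
\end{equation}

Now take $V(s,z)=\chi_0(z/\sqrt{1-s})$, where $\chi_0\in C_c^\infty((2,4))$ is nonnegative and nonzero. On the support of $V$ we have $\partial_z^2g(1-s,z)>0$, so the integrand in \eqref{ITO} is nonnegative. The lower bound on $p$, together with \eqref{AVG} on the intervals $4^{-k-1}\le1-s\le4^{-k}$, gives
\[
(p-p^h)(0,1,0,0)\ge\frac\delta C\int_{1/2}^1\frac{\alpha(s)}{1-s}\,ds\ge\frac\delta C\sum_{k\ge1}w_k\ge\frac{\delta S_1}C .
\]
This proves \eqref{L1}.

\subsubsection{Time-dependent coefficients: total variation.}
Let $\chi\in C_c^\infty((\frac14,1))$ take values in $[0,1]$ and equal $1$ on $[\frac12,\frac34]$. In \eqref{EX} take
\[
V(s,z)=\sum_{k\ge k_0}\chi(4^k(1-s))\cos(2^kz),\qquad k_0\ge1 .
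\]
The summands have disjoint supports, so $V$ is admissible. Put $e=(p-p^h)(0,1,0,\cdot)$. It\^o's formula for $\exp(-4^j(1-s)/2)\cos(2^jX_s)$ gives
\[
\int e(y)\cos(2^jy)\,dy=-\delta\sum_{k\ge k_0}\int_{3/4}^1\beta_{jk}(s)\,\E[\cos(2^jX_s)\cos(2^kX_s)]\,ds,
\]
where $\beta_{jk}(s)=\frac12 4^j\exp(-4^j(1-s)/2)\,\alpha(s)\chi(4^k(1-s))\ge0$.

Let $j\ge k_0$. By \eqref{CLOSE} and the explicit value for Brownian motion, the expectation differs from $\frac12\mathbf 1_{j=k}$ by at most $C\delta+\exp(-4^{k_0-1})$. By \eqref{AVG} and \eqref{CONC},
\[
\int\beta_{jj}\ge C^{-1}w_j,\qquad \int\beta_{jk}\le C4^{-|j-k|}w_k\le C2^{-|j-k|}w_j .
\]
These constants do not depend on $k_0$. Fixing $k_0$ large and $\delta$ small, we get
\[
\Big|\int e(y)\cos(2^jy)\,dy\Big|\ge C^{-1}\delta w_j\qquad\text{for all }j\ge k_0 .
\]

Let $\bar e=\sum_{l\in\Z}e(\cdot+2\pi l)$, viewed on $[0,2\pi]$. Bessel's inequality gives $\|\bar e\|_{L^2}\ge C^{-1}\delta S_2$. The bound \eqref{CLOSE} with $m=4$ gives $\|\bar e\|_{L^4}\le C\delta S_2$, the Gaussian weight making the sum over $l$ converge. Since $\|\bar e\|_{L^2}^3\le\|\bar e\|_{L^1}\|\bar e\|_{L^4}^2$, we conclude that
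\[
\mathcal E_1(a,h)\ge\|\bar e\|_{L^1}\ge C^{-1}\delta S_2 .
\]
This proves \eqref{L2}.

\subsubsection{Time-homogeneous coefficients: the pointwise error for $d\ge2$.}
We place a radial perturbation of Gilbarg--Serrin type \cite{GS,Bau} below the scale of one Euler step. Let $r_0=\eta\sqrt h$ with $\eta\in(0,1)$, and set $a(0)=I$ and
\[
a(z)=I+\delta\alpha(|z|)\Big(\frac{z\otimes z}{|z|^2}-\frac Id\Big),\qquad \alpha(r)=\omega\big(r\wedge(r_0-r)_+\big).
\]
Since $\alpha(r)\le\omega(r)$ and the matrix in parentheses has gradient $O(|z|^{-1})$, the argument used for \eqref{EX} shows that $a$ has modulus $C\delta\omega$. The perturbation has trace zero, so
\[
(a(z)-I):D^2g(\tau I,z)=\delta\alpha(|z|)\Big(1-\frac1d\Big)\frac{|z|^2}{\tau^2}\,g(\tau I,z)\ge0 .
\]
In \eqref{ITO} we keep only $|z|\le r_0/2$ and $|z|^2/4\le1-s\le|z|^2/2$. This gives
\[
p(0,1,0,0)-g(I,0)\ge\frac\delta C\int_{|z|\le r_0/2}\frac{\omega(|z|)}{|z|^d}\,dz\ge\frac\delta C\,\Omega_1(r_0).
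\]
For the scheme, telescoping gives
\[
p^h(0,1,0,0)-g(I,0)=\sum_{k=0}^{N-1}\E\Big[g\big(ha(X^h_{t_k})+(1-t_{k+1})I,X^h_{t_k}\big)-g\big((1-t_k)I,X^h_{t_k}\big)\Big].
\]
The term $k=0$ vanishes. The $k$-th integrand is at most $C\delta\omega(r_0)h(1-t_k)^{-1-d/2}$ in absolute value, and it vanishes unless $|X^h_{t_k}|\le r_0$. By \eqref{CLOSE}, that event has probability at most $Cr_0^dt_k^{-d/2}$. Hence
\[
|p^h(0,1,0,0)-g(I,0)|\le C\delta\eta^d\omega(r_0)\sum_{k=1}^{N-1}\frac{(N/k)^{d/2}}{(N-k)^{1+d/2}}\le C\delta\eta^d\,\Omega_1(r_0).
\]
The constants do not depend on $\eta$. Fix $\eta$ small and use $\Omega_1(r_0)\ge\eta\Omega_1(\sqrt h)$. This proves \eqref{L3} for $d\ge2$.

\subsubsection{Time-homogeneous coefficients: total variation, and the case $d=1$.}
Let $d=1$, let $\omega$ be any modulus, and set
\[
\xi=6/\sqrt h,\qquad \kappa=\tfrac12\omega(1/\xi)\ge\omega(\sqrt h)/12,\qquad a(z)=1+\kappa\sin(\xi z).
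\]
For large $N$ we have $\kappa\le1/10$ and $a\in\mathcal A_0(\omega)$.

Put $u(s)=\E\sin(\xi X_s)$ and $v(s)=\E\cos(2\xi X_s)$. It\^o's formula gives
\[
|v'+2\xi^2v|\le2\xi^2\kappa,\qquad u'=-\frac{\xi^2}2\Big(u+\frac\kappa2(1-v)\Big).
\]
The first relation yields $|v(s)|\le e^{-2\xi^2s}+\kappa$. Since $u(0)=0$, the second then yields $u(1)\le-\kappa/4$ for large $N$.

For the scheme, $u_k=\E\sin(\xi X^h_{t_k})$ satisfies $u_0=0$ and
\[
u_{k+1}=\E\big[\sin(\xi X^h_{t_k})\exp(-18a(X^h_{t_k}))\big].
\]
Thus $|u_{k+1}|\le e^{-18}|u_k|+18e^{-9}\kappa$, and $|u_N|\le\kappa/8$. Therefore $\mathcal E_1(a,h)\ge\kappa/8$, which proves \eqref{L4}.

By \eqref{SUPH}, $\mathcal E_1(a,h)\le2M\mathcal E_\infty(a,h)+C\omega(\sqrt h)e^{-M}$ for every $M>0$. A large fixed $M$ gives \eqref{L3} for $d=1$. This completes the proof of Theorem \ref{THM3}. \hfill$\square$

\subsubsection{A fixed H\"older coefficient: proof of \eqref{FIXED}.}
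Let $d=1$ and $h_n=2^{-4^n}$ for $n\ge2$. Choose smooth cutoffs $\chi_n(s)\in[0,1]$ supported in $h_n\le1-s\le\sqrt{h_n}$, equal to $1$ for $2h_n\le1-s\le\sqrt{h_n}/2$, and with $|\chi_n'(s)|\le C/(1-s)$. Their supports are disjoint. With $\chi_0$ as in Section \ref{LOWSUP}, set
\[
v_n(s,z)=h_n^{\gamma/2}\sin^2\Big(\frac{\pi s}{h_n}\Big)\chi_n(s)\,\chi_0\Big(\frac z{\sqrt{1-s}}\Big),\qquad a=1+\delta\sum_{l\ge2}v_l,\qquad a_n=1+\delta\sum_{2\le l<n}v_l .
\]
The argument used for \eqref{EX} shows that each $v_n$ has modulus $Cr^\gamma$. At most two summands contribute to any increment. So $a$ and all the $a_n$ have modulus $C\delta r^\gamma$, as does $\sigma=\sqrt a$. Fix $\delta$ so that Lemma \ref{SMALL} applies.

Let $p_n$ be the density associated with $a_n$. We have $a=a_n$ before time $1-\sqrt{h_n}$, and $a_n=1$ afterwards. Subtract the two identities \eqref{ITO} and use the sign of the integrand. This gives
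\[
(p-p_n)(0,1,0,0)\ge\frac\delta C\,h_n^{\gamma/2}\int_0^1\sin^2\Big(\frac{\pi s}{h_n}\Big)\frac{\chi_n(s)}{1-s}\,ds\ge\frac\delta C\,h_n^{\gamma/2}\ln(1/h_n).
\]
On the other hand $a=a_n$ at all times in $h_n\Z$, so the two coefficients have the same Euler scheme with step $h_n$. Since $|\partial_sv_l|\le C/h_l$, we have $\Delta_{a_n}(h_n)\le Ch_n/h_{n-1}=Ch_n^{3/4}$. Theorem \ref{THM1} applied to $a_n$ gives $|p_n-p^{h_n}|(0,1,0,0)\le Ch_n^{\gamma/2}$, uniformly in $n$. The two estimates prove \eqref{FIXED}. \hfill$\square$

\section{Proof of the Technical Results from Section \ref{S3}}\label{S4}

\subsection{Proof of Proposition \ref{PDIFF}.}

\subsubsection{Representation and density bounds.}
For $r<t$, It\^o's formula gives
\begin{equation}\label{TRUNC}
\E\tilde p(r,t,X_r,\cdot)=\tilde p(0,t,0,\cdot)+\int_0^r\mu_sH_{s,t}\,ds .
\end{equation}
The left side is a probability density that converges weakly to $\mu_t$ as $r\uparrow t$.

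Suppose first that $a$ has some modulus with a finite Dini integral, and use that modulus in this paragraph. We argue in the spirit of \cite{BP}. By \eqref{BASIC}, the integral in \eqref{TRUNC} converges in total variation, so \eqref{DUH} holds. For large $\lambda$, the map $(\eta_t)\mapsto(\int_0^t\eta_sH_{s,t}\,ds)$ is a contraction for each of the norms
\[
\sup_te^{-\lambda t}\|\eta_t\|_{\rm TV}\qquad\text{and}\qquad\sup_te^{-\lambda t}\|\eta_t\|_t .
\]
So $(\mu_t)$ is the sum of the Neumann series, and $\sup_t\|\mu_t\|_t<\infty$.

Now return to the given modulus $\omega$. By Lemma \ref{SUM},
\[
\|\mu_t\|_t^\nu\le C+C\int_0^t\frac{\omega(\sqrt{t-s})^\nu}{t-s}\,\|\mu_s\|_s^\nu\,ds .
\]
Multiplying by $e^{-\lambda t}$ and taking $\lambda$ large gives $\|\mu_t\|_t\le C$. This constant does not depend on the auxiliary Dini modulus.

For a general $a$, extend it constantly in time outside $[0,T]$ and mollify it in $(s,z)$. We obtain Lipschitz matrices that satisfy \A{A2} and \A{C${}_\omega$} and converge uniformly to $a$. The associated diffusions, with the same drift $b$, are tight and satisfy $\|\mu_t\|_t\le C$ uniformly. By duality, this bound passes to every limit point. For bounded continuous $b'$, the approximations and their limit points therefore satisfy
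\[
\E\int_0^T|b-b'|(s,X_s)\,ds\le C\int_0^T\|(b-b')(s,\cdot)\|_{L^2(\Gamma_s)}\,ds .
\]
The right side can be made arbitrarily small, so we can pass to the limit in the martingale problem. By uniqueness, every limit point is the law of $X$. Thus $\|\mu_t\|_t\le C$.

Lemma \ref{SUM} now shows that \eqref{TRUNC} converges in $\|\cdot\|_t$. This gives \eqref{DUH}, and for $m=\infty$ it gives the uniform convergence.

\subsubsection{Regularity in the forward time.}
Let $r=t'-h\ge0$. By \eqref{DUH},
\begin{align*}
\mu_t-\mu_{t'}={}&\big(\tilde p(0,t,0,\cdot)-\tilde p(0,t',0,\cdot)\big)+\int_0^r\mu_s(H_{s,t}-H_{s,t'})\,ds\\
&+\int_r^t\mu_sH_{s,t}\,ds-\int_r^{t'}\mu_sH_{s,t'}\,ds .
\end{align*}
Since $t'\ge t/2$, the first term has norm at most $Ch/t$ by \eqref{DP}. The last two have norm at most $C\Omega_\nu(\sqrt{2h})$, by \eqref{SUMC} at the horizons $t$ and $t'$.

For $s\le r$ put $\tau=t-s\ge h$, and note that $t'-s\ge\tau/2$. Then \eqref{DPSI}, with one derivative in $t$, gives
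\[
\tau[H_{s,t}-H_{s,t'}]_\tau\le C\frac h\tau\,\omega(\sqrt\tau)\le C\omega(\sqrt h)\sqrt{h/\tau}.
\]
By \eqref{SUMC}, the second term has norm at most $C\omega(\sqrt h)$. This proves \eqref{TIME}. \hfill$\square$

\subsection{Proof of Proposition \ref{PDISC}.}
The kernel $H^h_{n-1}(z,\cdot)$ is the difference of two Gaussian densities. Their covariances differ by at most $2h\omega(\sqrt h)$, and their means by at most $Kh\le\sqrt h\,\omega(\sqrt h)$. The mean value theorem gives \eqref{HH} for $k=n-1$. Here and below, the shift of the mean is absorbed because $c'<\Lambda^{-1}$.

Let $k\le n-2$. Fix $z$ and write $A=a(t_k,z)$, $\beta=b(t_k,z)$ and $Z=Z^{k,z}$. By It\^o's formula,
\[
H_k^h(z,y)=\int_{t_k}^{t_{k+1}}\E\Psi_{A,\beta}(s,t,Z_s,y)\,ds .
\]
A second application, in the space variable only, gives $D_k=D_k'+D_k''$ with
\begin{align*}
D_k'(z,y)&=\int_{t_k}^{t_{k+1}}\big(L_{A,\beta}-L_{a(s,z),b(s,z)}\big)\tilde p(s,t,z,y)\,ds,\\
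D_k''(z,y)&=\int_{t_k}^{t_{k+1}}\!\!\int_{t_k}^s\E\big(L_{A,\beta}\Psi_{A,\beta}\big)(s,t,Z_v,y)\,dv\,ds .
\end{align*}
In these integrals $\tau_k/2\le t-s\le\tau_k$. So \eqref{DP} gives
\[
[D_k']_{\tau_k}\le C\frac h{\tau_k}\big(\Delta_a(h)+\sqrt{\tau_k}\,\Delta_b(h)\big).
\]

For $D_k''$ we use \eqref{DPSI} at the point $\xi=Z_v$, together with
\[
|A-a(s,\xi)|\le\omega(\sqrt h)\big(1+|\xi-z|/\sqrt h\big).
\]
The density of $Z_v$, multiplied by $1+|\xi-z|/\sqrt h$, is at most $Cp_{c'}(v-t_k,\xi-z)$. Convolving with $p_{c'}(t-s,\cdot)$ produces a Gaussian whose time parameter lies in $[\tau_k/2,\tau_k]$. The same argument applies after differentiation in $y$. Hence
\[
[D_k'']_{\tau_k}\le C\Big(\frac h{\tau_k}\Big)^2\omega(\sqrt{\tau_k})\le C\frac{\omega(\sqrt h)}{(n-k)^{3/2}} .
\]
This proves \eqref{DK}. Then \eqref{HH} follows from \eqref{BASIC}, since $\Delta_a(h)\le\omega(\sqrt h)$ and $\sqrt{\tau_k}\,\Delta_b(h)\le2\omega(\sqrt{\tau_k})$. \hfill$\square$

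\begin{REM}[The averaged scheme]\label{AVER}
Suppose that $A$ and $\beta$ are the time averages of $a(\cdot,z)$ and $b(\cdot,z)$ over the step. In $D_k'$ we may then replace $\tilde p(s,t,z,y)$ by $\tilde p(s,t,z,y)-\tilde p(t_k,t,z,y)$. By \eqref{DP} and \eqref{NORM}, $D_k'$ satisfies the same bound as $D_k''$. The rest of the proof of Theorem \ref{THM1} is unchanged.
\end{REM}

\subsection{Proof of Proposition \ref{PRES}.}
In this subsection and the next we work with the rescaled equation of Section \ref{SHOM}.

\subsubsection{The semigroup.}
The operator $\mathcal L=wLw^{-1}$ has the form $\frac12a:D^2+\tilde b\cdot\nabla+\tilde c$ with $\tilde b,\tilde c$ bounded. We use the following classical result for $1<q<\infty$, see \cite[Section 3.1.1]{Lun}. If $a$ is bounded, uniformly elliptic and uniformly continuous, there are $\lambda_*$ and $C$ such that, for $\operatorname{Re}\lambda\ge\lambda_*$, the map $\lambda-\mathcal L:W^{2,q}\to L^q$ is invertible and
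\begin{equation}\label{AGMON}
|\lambda|\,\|u\|_{L^q}+\|u\|_{W^{2,q}}\le C\|(\lambda-\mathcal L)u\|_{L^q}.
\end{equation}
Bounded measurable lower order coefficients are absorbed by interpolation. The constants depend only on $d$, $q$, $\Lambda$, the modulus of $a$ and the bounds on $\tilde b,\tilde c$.

The result also holds for $d=q=1$. The Green function of $\lambda-\frac A2\partial^2$ is
\[
G_A(v)=(2\lambda A)^{-1/2}\exp\big(-(2\lambda/A)^{1/2}|v|\big).
\]
For $u\in W^{2,1}$ and $f=(\lambda-\mathcal L)u$,
\[
u(z)=\int G_{a(z)}(z-y)\Big(f+\tfrac12(a-a(z))u''+\tilde bu'+\tilde cu\Big)(y)\,dy .
\]
This formula and the equation give, respectively,
\begin{align*}
|\lambda|\,\|u\|_{L^1}&\le C\big(\|f\|_{L^1}+\omega(\sqrt{T/|\lambda|})\,\|u''\|_{L^1}+\|u\|_{W^{1,1}}\big),\\
\|u''\|_{L^1}&\le C\big(\|f\|_{L^1}+|\lambda|\,\|u\|_{L^1}+\|u\|_{W^{1,1}}\big).
\end{align*}
Interpolation yields \eqref{AGMON} for large $\lambda_*$. Invertibility follows by the method of continuity.

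Thus, in all cases, $L$ generates an analytic semigroup on $E_0$. The norm $|f|_2$ is equivalent to $|f|_0+|Lf|_0$, and for some $\lambda\ge0$,
\begin{equation}\label{ANA}
\|L^jP_s\|\le Cs^{-j}e^{\lambda s},\qquad s>0,\quad j\in\{0,1,2\}.
\end{equation}
Together with \eqref{SOB}, this gives the stated bounds on $P_s$.

Let $f\in C_c^\infty$, let $\kappa$ be large and real, and put $u=(\kappa-L)^{-1}f$. Then $u\in W^{2,q}_{\rm loc}$ with $q\ge d$, and $u,\nabla u$ grow at most exponentially. It\^o's formula is valid for $W^{2,d}_{\rm loc}$ functions of a nondegenerate diffusion with bounded coefficients \cite[Section 2.10]{Kry}. It gives $u(0)=\int_0^\infty e^{-\kappa s}\E f(X_s)\,ds$. Uniqueness of Laplace transforms yields $P_sf(0)=\E f(X_s)$.

\subsubsection{The resolvent.}
Take $\lambda_0=\lambda+1$, so that $R=\sum_{k\ge0}\zeta^{-k-1}P^k$. We have $P-I=L\int_0^hP_r\,dr$ and $P-I-hL=L^2\int_0^h(h-r)P_r\,dr$. So \eqref{ANA} implies, for $k\ge0$ and $j\le2$,
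\begin{equation}\label{POW}
\|P^k(P-I)^j\|\le\frac{Ce^{\lambda kh}}{(k+1)^j},\qquad \|(P-I-hL)P^{k+1}\|\le\frac{Ce^{\lambda kh}}{(k+1)^2}.
\end{equation}
Let $l=\lfloor1/\theta\rfloor$. Using $(\zeta-1)R=I+(P-I)R$ twice, we find
\[
R=\sum_{k<l}\zeta^{-k-1}P^k+\zeta^{-l}P^l\Big(\frac I{\zeta-1}+\frac{P-I}{(\zeta-1)^2}+\frac{(P-I)^2R}{(\zeta-1)^2}\Big).
\]
By \eqref{POW},
\[
\|R\|\le C\Big(l+\frac1\theta+\frac1{(l+1)\theta^2}+\frac1{\theta^2}\sum_{k\ge l}\frac1{(k+1)^2}\Big)\le\frac C\theta .
\]
In particular $\|(P-I)R\|\le C$. Summing the second bound in \eqref{POW} gives $\|(P-I-hL)PR\|\le C$, and hence $\|LPR\|\le C/h$. Since $\theta\ge h$, this is the third bound in \eqref{RES}. The second follows by interpolation. The fourth follows from
\[
R(I-P_r)=\zeta^{-1}\Big(I-P_r-LPR\int_0^rP_v\,dv\Big).
\]
This completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{PSTEP}.}
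By density we may take $f\in E_2$. Let $0<s\le h$. Differentiating $r\mapsto Q_rP_{s-r}f(z)$ gives $Q_s-P_s=B_s^a+B_s^b$, where
\begin{align*}
B_s^af(z)&=\frac12\int_0^s\!\!\int Q_r(z,y)\,(a(z)-a(y)):D^2P_{s-r}f(y)\,dy\,dr,\\
B_s^bf(z)&=\int_0^s\!\!\int Q_r(z,y)\,(b(z)-b(y))\cdot\nabla P_{s-r}f(y)\,dy\,dr .
\end{align*}

\emph{The diffusion term.} By \eqref{RESC}, for $r\le h$,
\begin{equation}\label{QA}
|a(z)-a(y)|\big(Q_r(z,y)+r|\partial_rQ_r(z,y)|\big)\le C\varepsilon\,p_c(r,y-z).
\end{equation}
Together with \eqref{SOB} this gives
\begin{equation}\label{BA2}
|B_h^af|_0\le C\varepsilon h|f|_2,\qquad |B_h^af(0)|\le C\varepsilon|f|_2 .
\end{equation}
We claim that also
\begin{equation}\label{BA0}
|B_s^af|_0\le C\varepsilon|f|_0,\qquad |B_s^af(0)|\le C\varepsilon s^{-1/2}|f|_0 .
\end{equation}
On the range $r\le s/2$, use $|P_{s-r}f|_2\le Cs^{-1}|f|_0$. On the range $r\ge s/2$, introduce $F_u=\int_0^uP_vf\,dv$. Since $LF_u=P_uf-f$, we have $|F_u|_2\le C|f|_0$. Integration by parts in $r$ gives
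\[
\int_{s/2}^sQ_r(z,y)D^2P_{s-r}f(y)\,dr=Q_{s/2}(z,y)D^2F_{s/2}(y)+\int_{s/2}^s\partial_rQ_r(z,y)D^2F_{s-r}(y)\,dr .
\]
Now \eqref{QA} and \eqref{SOB} yield \eqref{BA0}.

\emph{The drift term.} We use \eqref{SOB}, the bound $|P_uf|_1\le C\min(u^{-1/2}|f|_0,|f|_2)$ and $K\sqrt h\le\varepsilon$. They give
\begin{equation}\label{BB}
|B_s^bf|_0\le C\varepsilon|f|_0,\qquad |B_h^bf(0)|\le C\varepsilon\min\big(h^{-1/2}|f|_0,|f|_2\big).
\end{equation}

\emph{Conclusion.} By \eqref{BA2}--\eqref{BB}, we have $\|Q_s-P_s\|\le C\varepsilon$ and $|Bf(0)|\le C\varepsilon\min(h^{-1/2}|f|_0,|f|_2)$. If $n=1$ then $h=1$, and if $n\ge2$ then $|P^{n-1}f|_2\le C|f|_0$. In both cases $|BP^{n-1}f(0)|\le C\varepsilon|f|_0$.

The inner integral in $B_h^bf$ equals $b\cdot(Q_r-I)\nabla P_{h-r}f+(I-Q_r)J_rf$. So the identity in \eqref{SPLIT} holds with
\[
B'f=B_h^af+\int_0^h\Big(b\cdot(Q_r-I)\nabla P_{h-r}f-(Q_r-P_r)J_rf\Big)dr .
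\]
The term $B_h^af$ is controlled by \eqref{BA2} and \eqref{BA0}. The integral has $E_0$ norm at most
\[
CK\int_0^h|P_{h-r}f|_1\,dr\le C\varepsilon|f|_0 .
\]
Also $|(Q_r-I)F(z)|\le C\int p_c(r,v)|F(z+v)-F(z)|\,dv$, so that $|(Q_r-I)F|_0\le C\sqrt r\,|F|_1$. The same integral therefore has norm at most
\[
C\big(Kh^{3/2}+K\varepsilon h\big)|f|_2\le C\varepsilon h|f|_2 .
\]
This proves \eqref{SPLIT}. \hfill$\square$

\end{document}
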